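\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Type}{\mathrm{Type}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\Pz}{\mathrm{P}^0}
\newcommand{\Pinf}{\mathrm{P}^\infty}
\newcommand{\Vz}{\mathrm{V}^0_\infty}
\newcommand{\Vinf}{\mathrm{V}^\infty_\infty}
\newcommand{\VB}{\mathrm{V}_{\BB}}
\newcommand{\VV}{\mathbf{V}}
\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\Fix}{\op{Fix}}
\newcommand{\Sol}{\op{Sol}}
\newcommand{\Hom}{\op{Hom}}
\newcommand{\Walk}{\op{Walk}}
\newcommand{\El}{\op{El}}
\newcommand{\ap}{\op{ap}}
\newcommand{\set}{\op{set}}
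\newcommand{\nil}{\mathrm{nil}}
\newcommand{\refl}{\mathrm{refl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\To}{\Rightarrow}
\newcommand{\cons}{\mathbin{::}}
\newcommand{\snoc}{{}^\frown}
\newcommand{\note}[1]{\medskip\noindent\textbf{#1:}}

\title{Coinduction by Higher Induction:\\
Terminal Coalgebras and Anti-foundation without Resizing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coinductive types that are nested through quotients, truncations or homotopy
colimits have so far been obtained from choice principles, from propositional
resizing, or from new primitives. We construct them in Homotopy Type Theory as
higher inductive types. Every composite of polynomial functors, their
coequalisers and localisations has a fixed point that is terminal with respect
to all small coalgebras. No resizing, choice or bound on the type level is
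needed.

The same method gives predicative models of non-wellfounded sets whose equality
is the identity type. We show that the coiterative sets of Gylterud, Stenholm
and Veltri satisfy the existence half of Aczel's anti-foundation axiom. For
every small family of branching types, such as a smaller universe, we also
construct a fixed point of the powerset functor in which all graphs with that
branching have unique decorations. Finally, the powerset functor has a terminal
coalgebra exactly when one explicit higher inductive type is locally small.
\end{abstract}

\section{Introduction}

A coinductive type collects the possible behaviours of systems of a given kind.
When the kind is described by a polynomial functor, this type is an M-type, and
Homotopy Type Theory (HoTT) constructs it as a limit of finite
approximations~\cite{ACS}. Many natural functors are not polynomial.
Nondeterministic processes involve finite subsets, bisimilarity involves a
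truncated existential quantifier, and non-wellfounded sets involve arbitrary
small subsets. Synthetic homotopy theory adds suspensions, joins and
localisations. For such functors the limit construction no longer applies.

Gylterud, Stenholm and Veltri~\cite{GSV} instead follow Aczel and
Mendler~\cite{AM}, and take a quotient of the sum of all small coalgebras. The
result is \emph{$U$-terminal}: it receives a unique homomorphism from every
coalgebra with carrier in the universe $U$. From this they obtain a model of
Aczel's anti-foundation axiom (AFA), which has two halves~\cite{Aczel}.

\begin{quote}
\textbf{AFA$_1$}: Every graph has at least one decoration by sets.

\textbf{AFA$_2$}: Every graph has at most one decoration by sets.
\end{quote}

Their construction needs propositional resizing, and it needs the functor to
take values in sets. They close by asking whether resizing can be avoided, and
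whether the construction extends to higher type levels.

We remove both restrictions for strictly positive functors by turning the
problem into an inductive one. An algebra is \emph{corecursive} if systems of
recursive equations have unique solutions in it. Existence and uniqueness of
solutions can both be written as strictly positive constructors, so the free
corecursive algebra is a higher inductive type. Lambek's argument then shows
that its algebra map is invertible, and the inverse is the coalgebra we want.
Our main result is the following (Theorem~\ref{thm:main} and
Corollary~\ref{cor:Uterminal}).

\begin{quote}
Let $F$ be a composite of indexed polynomial functors, coequalisers of such
functors, and localisations. Then $F$ has a $U$-terminal coalgebra
$T \simeq F\,T$.
\end{quote}

We then turn to set theory. Write $\Pz X = \sum_{A:U}(A \hookrightarrow X)$.
A locally small fixed point of $\Pz$ is a model of the basic axioms of
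constructive set theory, with the identity type as equality~\cite{GS}. The table
shows what we prove without resizing. Its first row concerns the type $\Vz$ of
coiterative sets from~\cite{GSV}, and the other two types are new. In the second
row $\BB$ is any small family of branching types, for example a universe below
$U$.

\begin{center}
\begin{tabular}{@{}llll@{}}
\toprule
 & Fixed point of $\Pz$ & Decorations exist for & They are unique for\\
\midrule
$\Vz$ & yes & all small graphs & (not in general)\\
$\VB$ & yes & $\BB$-branching graphs & $\BB$-branching graphs\\
$\VV$ & if locally small & small-branching graphs & small-branching graphs\\
\bottomrule
\end{tabular}
\end{center}

\note{Remark} We do not construct the terminal $\Pz$-coalgebra itself without
resizing. What we show is that it exists if and only if $\VV$ is locally small,
and that it is then $\VV$.

\subsection{Related work}

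The categorical fact behind our construction is known. Milius~\cite{Milius}
showed that terminal coalgebras are the initial completely iterative algebras.
Corecursive algebras were studied by Capretta, Uustalu and
Vene~\cite{CUV06,CUV09}, whose results give the same statement for initial
corecursive algebras; see Ad\'amek, Haddadi and Milius~\cite[Section~2]{AHM}.
Versions relative to a restricted class of equations also
exist~\cite{MPW}. Section~\ref{sec:corec} transfers this argument to wild
functors. What we add is its use as a construction inside type theory, where
the initial algebra is available as a higher inductive type, and the
set-theoretic consequences.

The idea of avoiding choice by generating points and equations simultaneously
comes from the Cauchy reals of~\cite[Section~11.3]{Book}, and was applied to the
partiality monad in~\cite{ADK}. Our type $\VV$ is the cumulative hierarchy
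of~\cite[Section~10.5]{Book} with three more constructors.

Veltri~\cite{Veltri} constructs the terminal coalgebra of the finite powerset
functor using setoids, using the primitive coinductive types of Cubical Agda,
or using choice. Joram and Veltri~\cite{JV} study finite multisets. Kristensen,
M{\o}gelberg and Vezzosi~\cite{KMV} treat many functors containing higher
inductive types in a type theory with clocks, and Laarakker, Otten and van den
Berg~\cite{LOB} construct coinductive types in a type theory with sizes. These
works obtain terminality with respect to all coalgebras. We add neither clocks
nor sizes, but terminality for all $U$-small coalgebras costs us one universe
level.

Lindstr\"om~\cite{Lindstrom} gave a predicative model of AFA in setoids.
Classically, Scott's anti-foundation axiom implies AFA$_1$, because a graph can
be divided by its greatest bisimulation~\cite{Aczel}. That relation is defined
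by quantifying over all relations, so the argument is not available for $\Vz$
without resizing.

\subsection{Contributions}

The paper contains the following results, none of which uses resizing or choice:
\begin{itemize}
\item A construction of $U$-terminal fixed points for strictly positive functors
  at every type level, including untruncated ones.
\item For a small higher container, a \emph{small} fixed point that is terminal
  with respect to all presented coalgebras, of any size.
\item A proof that $\Vz$ satisfies AFA$_1$.
\item Fixed points of $\Pz$ that satisfy AFA for all graphs with branching in a
  prescribed small family.
\item A characterisation of when the terminal $\Pz$-coalgebra exists.
\end{itemize}

\subsection{Outline of the paper}

\textbf{Section~\ref{sec:corec}} shows that an initial corecursive algebra of a
wild functor is a terminal coalgebra for the corresponding equations.

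\textbf{Section~\ref{sec:hit}} defines strictly positive functors, writes the
initial corecursive algebra as a higher inductive type, and proves the main
theorem (Theorem~\ref{thm:main}).

\textbf{Section~\ref{sec:large}} passes from small to large coalgebras by
unfolding them into trees (Theorem~\ref{thm:presented}).

\textbf{Section~\ref{sec:sets}} proves the three rows of the table
(Theorems~\ref{thm:afa1}, \ref{thm:bounded} and~\ref{thm:V}).

\subsection{Notation and conventions}

We work in HoTT~\cite{Book} with cumulative univalent universes, and with
judgemental $\eta$-rules for $\Pi$ and $\Sigma$. We fix universes $U:\Type$, and
$\UU$ denotes an arbitrary universe. A type is \emph{small} if it is equivalent
to a type in $U$, and \emph{locally small} if its identity types are small. The
image of a small type in a locally small type is small~\cite{Rijke}.

We assume strictly positive higher inductive families, whose constructors may be
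infinitary, may take paths as arguments, and may refer to earlier
constructors; see~\cite[Section~6.13]{Book} and~\cite{KK}. Such a type lives in
the universe of the data that specify it, and its universal property is
homotopy-initiality, as in~\cite{Sojakova}. Apart from standard ones, we use only
the types in Definitions~\ref{def:T} and~\ref{def:Q}. The set-theoretic results
need only the second, which is set-truncated. The proofs have not been
machine-checked.

For families $X,Y$ over $I$ we write $X\To Y$ for $\prod_{i:I}X_i\to Y_i$, and we
usually omit indices. A \emph{functor} on families is a wild functor: it comes
with paths $F\,\id=\id$ and $F(g\circ f)=F g\circ F f$, and with no further
coherences. The type of homomorphisms between coalgebras $(C,c)$ and $(Z,z)$ is
$\Hom(C,Z):=\sum_{s:C\To Z}\,z\circ s=F s\circ c$.

\section{Corecursive algebras}\label{sec:corec}

In this section $F$ is a functor on $\UU$-valued families over a type $I:\UU$.

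\subsection{Solutions}

For an endomap $\varphi$ of a type, let $\Fix\varphi:=\sum_x x=\varphi\,x$. The
familiar rolling rule holds without any truncation hypothesis.

\begin{lemma}\label{lem:roll}
For $\varphi:X\to Y$ and $\psi:Y\to X$ we have
$\Fix(\psi\circ\varphi)\simeq\Fix(\varphi\circ\psi)$.
\end{lemma}
\begin{proof}
Consider $\sum_{x:X}\sum_{y:Y}(y=\varphi\,x)\times(x=\psi\,y)$. Contracting $y$
with the first path gives the left side. Contracting $x$ with the second gives
the right side.
\end{proof}

\begin{definition}
The type of \textbf{solutions} of a coalgebra $c:C\To F C$ in an algebra
$\alpha:F X\To X$ is
\[\Sol(C,X):=\sum_{s:C\To X}s=\alpha\circ F s\circ c.\]
Let $\CC=(C_k,c_k)_{k:K}$ be a family of coalgebras. An algebra $X$ is
\textbf{$\CC$-corecursive} if every $\Sol(C_k,X)$ is contractible. A coalgebra
$Z$ is \textbf{$\CC$-terminal} if every $\Hom(C_k,Z)$ is contractible.
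\end{definition}

\begin{lemma}\label{lem:sol}
Let $(X,\alpha)$ be an algebra and $(C,c)$ a coalgebra.
\begin{enumerate}
\item For the algebra $(F X,F\alpha)$ we have $\Sol(C,F X)\simeq\Sol(C,X)$.
\item If $\alpha$ is an equivalence, then
  $\Sol(C,X)\simeq\Hom(C,(X,\alpha^{-1}))$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), put $\varphi\,s:=F s\circ c$ for $s:C\To X$, and
$\psi\,t:=\alpha\circ t$ for $t:C\To F X$. Then $\Sol(C,X)$ is
$\Fix(\psi\circ\varphi)$. Since $\varphi(\psi\,t)=F\alpha\circ F t\circ c$, we
also have $\Sol(C,F X)\simeq\Fix(\varphi\circ\psi)$. Now apply
Lemma~\ref{lem:roll}. For (2), postcompose both sides of the defining equation
with the equivalence $\alpha^{-1}$.
\end{proof}

\subsection{Initial corecursive algebras}

Fix a property of families, called being \emph{admissible}, that holds of $F X$
whenever it holds of $X$. An algebra is admissible if its carrier is.

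\begin{theorem}\label{thm:lambek}
Let $(T,\tau)$ be an admissible $\CC$-corecursive algebra. Suppose that for every
admissible $\CC$-corecursive algebra $(X,\alpha)$ the type
$\sum_{h:T\To X}h\circ\tau=\alpha\circ F h$ is contractible. Then $\tau$ is an
equivalence and $(T,\tau^{-1})$ is $\CC$-terminal.
\end{theorem}
\begin{proof}
The algebra $(F T,F\tau)$ is admissible, and it is $\CC$-corecursive by
Lemma~\ref{lem:sol}(1). So there is $h:T\To F T$ with
\[h\circ\tau=F\tau\circ F h=F(\tau\circ h).\]
Postcomposing with $\tau$ shows that $\tau\circ h$ underlies an algebra
homomorphism from $T$ to itself. So does the identity, and hence
$\tau\circ h=\id$. The displayed equation now gives $h\circ\tau=F\,\id=\id$.
Thus $\tau$ is an equivalence, and Lemma~\ref{lem:sol}(2) applies.
\end{proof}

\note{Remark} The coalgebra $T$ need not belong to $\CC$, but it is a terminal
object in a natural sense. Say that $C$ is \emph{generated by $\CC$} if
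$\Sol(C,X)$ is contractible for every admissible $\CC$-corecursive $X$.
Precomposition with $\tau$ identifies $\Sol(T,X)$ with the type of algebra
homomorphisms from $T$ to $X$. So $T$ is generated by $\CC$, and by
Lemma~\ref{lem:sol}(2) it is terminal among the coalgebras generated by $\CC$.

\section{Terminal coalgebras as higher inductive types}\label{sec:hit}

\subsection{Strictly positive functors}

A container specifies operations. We add paths between operations, and a
localisation. Recall that a type $X$ is \emph{local} for a family $W$ of maps if
precomposition with each $w:S\to S'$ in $W$ is an equivalence
$(S'\to X)\to(S\to X)$. Every type $Y$ has a universal map $\eta:Y\to L_W Y$ to a
local type~\cite[Section~2]{RSS}.

\begin{definition}
A \textbf{higher container} from $I$ to $J$ consists of the following data for
each $j:J$:
\begin{itemize}
\item a type $A_j$ of \emph{shapes}, and for each $a:A_j$ a family $B\,a$ over
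  $I$;
\item a type $E_j$ of \emph{edges}, and for each $e:E_j$ a family $D\,e$ over
  $I$, shapes $a^0_e,a^1_e:A_j$, and maps $\rho^0_e:B\,a^0_e\To D\,e$ and
  $\rho^1_e:B\,a^1_e\To D\,e$;
\item a family $W_j$ of maps.
\end{itemize}
For a family $X$ over $I$, let $(G X)_j$ be the coequaliser generated by
\begin{align*}
&[a,f]:(G X)_j && \text{for } a:A_j,\ f:B\,a\To X,\\
&\op{gl}(e,f):[a^0_e,f\circ\rho^0_e]=[a^1_e,f\circ\rho^1_e]
  && \text{for } e:E_j,\ f:D\,e\To X.
\end{align*}
The functor of the higher container is $(F X)_j:=L_{W_j}(G X)_j$. It acts on a
map $h$ by replacing $f$ with $h\circ f$ in both constructors. A functor is
\textbf{strictly positive} if it is a finite composite of functors of higher
containers.
\end{definition}

Here are some examples.
\begin{itemize}
\item With no edges and no localising maps we get the indexed polynomial
  functors.
\item One unary shape and no edges gives any localisation. The $n$-truncation is
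  the case of the map $S^{n+1}\to 1$.
\item Two nullary shapes and one edge with $D\,e=1$ give the suspension. Joins
  and other pushouts of container morphisms are obtained in the same way.
\item Take a shape $n$ with $n$ positions for each $n:\mathbb N$, an edge for
  each surjection between the sets of positions, and $0$-truncation. This is the
  finite powerset functor. Using only bijections gives finite multisets.
\item The operator $X\mapsto\lambda i.\prod_a\|\sum_b X_{r(i,a,b)}\|_{-1}$, which
  defines bisimilarity, is a composite of two higher containers.
\end{itemize}

\subsection{A strictly positive description of solutions}

Fix a higher container from $I$ to $I$, with functor $F$. Call a family $X$
\emph{local} if each $X_j$ is $W_j$-local. The definition of $\Sol(C,X)$ mentions
$F X$ and the action of $F$ on maps into $X$, so it cannot be used directly in
the constructors of $X$. Our next task is to remove these occurrences.

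\begin{definition}
A \textbf{cocone} $\sigma$ from $Y$ to $X$ consists of points
$\sigma_0(a,f):X_j$ for $a:A_j$ and $f:B\,a\To Y$, together with paths
\[\sigma_1(e,f):\sigma_0(a^0_e,f\circ\rho^0_e)=\sigma_0(a^1_e,f\circ\rho^1_e)\]
for $e:E_j$ and $f:D\,e\To Y$.
\end{definition}

\note{Notation} For $s:Y'\To Y$, the cocone $\sigma[s]$ from $Y'$ to $X$ is
obtained by replacing $f$ with $s\circ f$. A map $g:F Y\To X$ restricts to a
cocone $\op{res}g$, with points $g(\eta[a,f])$ and paths
$\ap_{g\circ\eta}(\op{gl}(e,f))$.

\medskip
The computation rules for $F s$ give a path
\begin{equation}\label{eq:res}
\op{res}(g\circ F s)=(\op{res}g)[s].
\end{equation}
If $X$ is local, then $\op{res}$ is an equivalence, by the universal properties
of localisations and coequalisers. In particular, algebra structures on a local
$X$ correspond to cocones from $X$ to $X$. By~\eqref{eq:res}, algebra
homomorphisms correspond to maps that preserve these cocones.

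\begin{definition}\label{def:flat}
Let $\sigma$ be a cocone from $X$ to $X$, and $(C,c)$ a coalgebra. The type
$\Sol^\flat(C,\sigma)$ of \textbf{flat solutions} consists of the following
triples, where $s$ abbreviates $g\circ c$:
\begin{align*}
g&:F C\To X,\\
p&:\prod_{a}\prod_{f:B\,a\To C}g(\eta[a,f])=\sigma_0(a,s\circ f),\\
q&:\prod_{e}\prod_{f:D\,e\To C}
 \ap_{g\circ\eta}(\op{gl}(e,f))\cdot p(a^1_e,f\circ\rho^1_e)
 =p(a^0_e,f\circ\rho^0_e)\cdot\sigma_1(e,s\circ f).
\end{align*}
\end{definition}

Here $F$ is applied only to the given family $C$. Every domain of quantification
is independent of $X$, and every codomain is $X$ or an iterated identity type of
$X$.

\begin{lemma}\label{lem:flat}
Let $(X,\alpha)$ be an algebra with local carrier. Then
$\Sol^\flat(C,\op{res}\alpha)\simeq\Sol(C,X)$.
\end{lemma}
\begin{proof}
By function extensionality and the description of paths in $\Sigma$-types, a
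pair $(p,q)$ amounts to a path of cocones
$\op{res}g=(\op{res}\alpha)[g\circ c]$. By~\eqref{eq:res} the right side equals
$\op{res}(\alpha\circ F(g\circ c))$. Since $\op{res}$ is an equivalence,
\[\Sol^\flat(C,\op{res}\alpha)\simeq\sum_{g:F C\To X}g=\alpha\circ F(g\circ c).\]
Apply Lemma~\ref{lem:roll} with $\varphi\,g:=g\circ c$ and
$\psi\,s:=\alpha\circ F s$.
\end{proof}

\subsection{The construction}

Suppose that the higher container, the type $K$ and the carriers of the family
$\CC=(C_k,c_k)_{k:K}$ all lie in $\UU$.

\begin{definition}\label{def:T}
Let $T:I\to\UU$ be the higher inductive family with the following constructors.
\begin{enumerate}
\item A cocone $\sigma=(\sigma_0,\sigma_1)$ from $T$ to $T$.
\item For each $w:S\to S'$ in $W_j$, operations
  $\op{ext},\op{ext}':(S\to T_j)\to S'\to T_j$, and paths
  $\op{ext}f\,(w\,y)=f\,y$ and $\op{ext}'(f'\circ w)\,y'=f'\,y'$ for all
  $f:S\to T_j$, $f':S'\to T_j$, $y:S$ and $y':S'$.
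\item For each $k:K$, a flat solution $(g_k,p_k,q_k):\Sol^\flat(C_k,\sigma)$.
\item For each $k:K$ and each $(g,p,q):\Sol^\flat(C_k,\sigma)$, an
  identification $(g,p,q)=(g_k,p_k,q_k)$.
\end{enumerate}
\end{definition}

Clause (3) abbreviates three constructors, of dimensions $0$, $1$ and $2$. Clause
(4), written componentwise and pointwise, abbreviates three constructors of
dimensions $1$, $2$ and $3$, each with arguments $g,p,q$. These arguments are
strictly positive in $T$, by the observation after Definition~\ref{def:flat}.

\begin{proposition}\label{prop:T}
The family $T$ carries a $\CC$-terminal coalgebra whose structure map is an
equivalence.
\end{proposition}
\begin{proof}
Consider what it means for a family $X$ to have the structure listed in
Definition~\ref{def:T}. Clause (2) says that precomposition with each $w$ is
bi-invertible, that is, that $X$ is local. Given this, clause (1) is an algebra
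structure. Clauses (3) and (4) say that each $\Sol^\flat(C_k,\sigma)$ is
contractible, which by Lemma~\ref{lem:flat} means that the algebra is
$\CC$-corecursive.

A homomorphism of such structures is a map that preserves the cocone. The data
for preserving (2)--(4) form contractible types, since they are paths in the
contractible types that these clauses provide in the target. So the universal
property of $T$ says that it is initial among the local $\CC$-corecursive
algebras. Every $F X$ is local, and so Theorem~\ref{thm:lambek} applies, with
``admissible'' meaning local.
\end{proof}

\note{Remark} Clause (4) ranges over solutions in $T$ itself. If one instead
builds a weakly terminal coalgebra and then takes a quotient, the quotient may
acquire solutions that do not lift. This is the point at which earlier
constructions use choice or resizing.

\subsection{The terminal coalgebra theorem}

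\begin{theorem}\label{thm:main}
Let $F$ be a strictly positive endofunctor with data in $\UU$. Let $\CC$ be a
family of coalgebras whose index type and carriers lie in $\UU$. Then there is a
$\CC$-terminal coalgebra $T\simeq F\,T$ with carrier in $\UU$.
\end{theorem}
\begin{proof}
Write $F=F_1\circ\dots\circ F_m$, where $F_r$ comes from a higher container from
$I_{r+1}$ to $I_r$, and indices $r$ are read modulo $m$. Then
\[H(X_1,\dots,X_m):=(F_1X_2,\ F_2X_3,\ \dots,\ F_mX_1)\]
is the functor of a single higher container on $I_1+\dots+I_m$. Each
$F$-coalgebra $(C,c)$ gives an $H$-coalgebra
\[C^\sharp:=(C,\ F_2\cdots F_mC,\ \dots,\ F_mC),\]
whose structure map is $c$ in the first component and the identity in the
others.

Apply Proposition~\ref{prop:T} to $H$ and $(C_k^\sharp)_{k:K}$. We get families
$T_1,\dots,T_m$ and equivalences $\tau_r:F_rT_{r+1}\To T_r$, forming an
$H$-algebra in which each $C_k^\sharp$ has a contractible type of solutions.
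Functors preserve equivalences, so
\[\tau:=\tau_1\circ F_1\tau_2\circ\dots\circ F_1\cdots F_{m-1}\tau_m
  \ :\ F\,T_1\To T_1\]
is an equivalence.

A solution of $C^\sharp$ is a tuple of maps $s_1,\dots,s_m$ with paths
\[s_1=\tau_1\circ F_1s_2\circ c,\qquad
  s_r=\tau_r\circ F_rs_{r+1}\quad(2\le r\le m).\]
Contract $s_m,\dots,s_2$ in turn, each with its own path. By functoriality, what
remains is equivalent to $\sum_{s_1}s_1=\tau\circ F s_1\circ c$. So
$(T_1,\tau)$ is $\CC$-corecursive, and Lemma~\ref{lem:sol}(2) finishes the proof.
\end{proof}

\begin{corollary}\label{cor:Uterminal}
Every strictly positive endofunctor with data in $\Type$ has a $U$-terminal
coalgebra in $\Type$ whose structure map is an equivalence.
\end{corollary}
\begin{proof}
The type $\sum_{C:I\to U}(C\To F C)$ of all small coalgebras lies in $\Type$. Use
it as the index type of $\CC$.
\end{proof}

\section{Large coalgebras}\label{sec:large}

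Coalgebras met in practice usually come with representatives. The successors of
a state, for instance, are often given as a list, although only the underlying
finite set matters. For such coalgebras we can avoid both the size restriction
and the rise in universe level.

\subsection{Unfolding into walks}

Let $P X:=\sum_{a:A}(B\,a\to X)$ be a polynomial functor with $B:A\to U$, and let
$C$ be a $P$-coalgebra in any universe.

\note{Notation} We write $\overline x:A$ for the shape of $x:C$, and $x_b:C$ for
its child at $b:B\,\overline x$.

\medskip
Define the type of finite walks starting at $x$ by
\[\Walk_0x:=1,\qquad \Walk_{n+1}x:=\sum_{b:B\,\overline x}\Walk_n x_b,\qquad
  \Walk x:=\sum_{n:\mathbb N}\Walk_nx.\]
This type is small. We write its elements as $\nil$ and $b\cons w$. The endpoint
of a walk, and its extension by a position $b'$ of the endpoint, are defined by
\begin{align*}
\op{end}_x\nil&:=x, & \op{end}_x(b\cons w)&:=\op{end}_{x_b}w,\\
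\nil\snoc b'&:=b'\cons\nil, & (b\cons w)\snoc b'&:=b\cons(w\snoc b').
\end{align*}
Then $\Walk x$ is a $P$-coalgebra, in which $w$ has the shape of $\op{end}_xw$
and has children $w\snoc b'$. There are paths
$\varepsilon_x(w,b'):(\op{end}_xw)_{b'}=\op{end}_x(w\snoc b')$, given by
$\varepsilon_x(\nil,b'):=\refl$ and
$\varepsilon_x(b\cons w,b'):=\varepsilon_{x_b}(w,b')$. They make $\op{end}_x$ a
homomorphism.

\begin{lemma}\label{lem:walk}
Let $(X,\alpha)$ be a $P$-algebra. If $\Sol(\Walk x,X)$ is contractible for every
$x:C$, then $\Sol(C,X)$ is contractible.
\end{lemma}
\begin{proof}
We write solutions pointwise, as a map $s$ with paths
$p\,x:s\,x=\alpha(\overline x,\lambda b.\,s\,x_b)$. Let $R\,x:=\Sol(\Walk x,X)$.
For $r=(t,p):R\,x$ define
\[\op{root}r:=t\,\nil,\qquad
  r|b:=(\lambda w.\,t(b\cons w),\ \lambda w.\,p(b\cons w)):R\,x_b.\]
The path $\op{step}r:=p\,\nil$ has type
$\op{root}r=\alpha(\overline x,\lambda b.\op{root}(r|b))$. Since every $R\,x$ is
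contractible, so is
\[Z:=\sum_{u:\prod_xR\,x}\ \prod_{x:C}\,
   \bigl(\lambda b.\,(u\,x)|b\bigr)=\bigl(\lambda b.\,u\,x_b\bigr).\]
We show that $\Sol(C,X)$ is a retract of $Z$.

Send $(u,\theta):Z$ to the map $\lambda x.\op{root}(u\,x)$, with the paths
\[\op{step}(u\,x)\cdot
  \ap_{\lambda v.\,\alpha(\overline x,\lambda b.\op{root}(v\,b))}(\theta\,x).\]
Conversely, given a solution $(s,p)$ of $C$, let $u\,x$ be the map
$s\circ\op{end}_x$, with the paths
\[p(\op{end}_xw)\cdot
  \ap_{\lambda v.\,\alpha(\overline{\op{end}_xw},\,s\circ v)}
  \bigl(\op{funext}\varepsilon_x(w,-)\bigr).\]
The defining equations of $\op{end}$ and $\varepsilon$ give
$(u\,x)|b\equiv u\,x_b$, so we may take $\theta\,x:=\refl$. The round trip
returns the map $s$. It returns the path $p\,x$ followed by two trivial paths,
because $\varepsilon_x(\nil,-)$ and $\theta\,x$ are reflexivity.
\end{proof}

\begin{lemma}\label{lem:walkiso}
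A homomorphism $h:C\to C'$ of $P$-coalgebras induces isomorphisms of coalgebras
$\Walk x\simeq\Walk(h\,x)$ that preserve $\nil$.
\end{lemma}
\begin{proof}
Since $h$ is a homomorphism, each path $p:h\,x=y$ gives a path
$\pi:\overline x=\overline y$ and paths $p_b:h\,x_b=y_{\pi_*b}$, where $\pi_*$ is
transport in $B$. Define $\Phi_p:\Walk x\to\Walk y$, for all $x,y,p$ at once, by
\[\Phi_p\,\nil:=\nil,\qquad \Phi_p(b\cons w):=\pi_*b\cons\Phi_{p_b}w.\]
By induction on $n$, this is an equivalence on walks of length $n$. By induction
on $w$, there is a path $\pi_w$ from the shape of $w$ to the shape of $\Phi_pw$
such that $\Phi_p(w\snoc b')=(\Phi_pw)\snoc(\pi_w)_*b'$ for all $b'$. For $\nil$
take $\pi$, and for $b\cons w$ use the induction hypothesis for $p_b$. This says
that $\Phi_p$ is a homomorphism. Take $p:=\refl$.
\end{proof}

\subsection{Presented coalgebras}

Let $F$ be the functor of a higher container with $I=J=1$. Let $P$ be the
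polynomial functor of its shapes, and $\kappa:P X\to F X$ the map
$(a,f)\mapsto\eta[a,f]$. An $F$-coalgebra is \textbf{presented} if its structure
map has the form $\kappa\circ c$ for a $P$-coalgebra structure $c$.

\begin{theorem}\label{thm:presented}
If the higher container lies in $U$, then there is a small type $T\simeq F\,T$
such that $\Hom(C,T)$ is contractible for every presented coalgebra $C$, in any
universe.
\end{theorem}
\begin{proof}
Since $F s\circ\kappa=\kappa\circ P s$, the solutions of $(C,\kappa\circ c)$ in an
$F$-algebra $(X,\alpha)$ are equivalent to the solutions of $(C,c)$ in the
$P$-algebra $(X,\alpha\circ\kappa)$.

Let $M$ be the M-type of $P$, which is small~\cite{ACS}. Apply
Proposition~\ref{prop:T}, in the universe $U$, to the presented coalgebras
$\Walk m$ for $m:M$. Every $P$-coalgebra $C$ has a homomorphism to $M$. By
Lemma~\ref{lem:walkiso}, each $\Sol(\Walk x,T)$ is therefore contractible. Now
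apply Lemmas~\ref{lem:walk} and~\ref{lem:sol}(2).
\end{proof}

\section{Non-wellfounded sets}\label{sec:sets}

\subsection{Systems and decorations}

Let $\Pinf X:=\sum_{A:U}(A\to X)$. Following Aczel, we call a $\Pinf$-coalgebra a
\textbf{system}. It is a graph, possibly large, in which each node $x$ has a
small family of children $x_b$. A system is \textbf{small} if its carrier is. For
a family $\BB=(B\,a)_{a:A}$ of types in $U$, a \textbf{$\BB$-system} is a
coalgebra for $P_\BB X:=\sum_{a:A}(B\,a\to X)$. Every $\BB$-system is a system.

\begin{definition}
Let $V$ be a set with a proposition-valued relation $\in$. A \textbf{decoration}
of a system $C$ in $V$ is a map $d:C\to V$ such that, for all $x:C$ and $z:V$,
\[z\in d\,x\ \leftrightarrow\ \exists b.\ d\,x_b=z.\]
\end{definition}

The composite of a decoration with a homomorphism of systems is a decoration. If
$d$ decorates $\Walk x$, then $\lambda w.\,d(b\cons w)$ decorates $\Walk x_b$.

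A $\Pz$-coalgebra is a system, and it has a membership relation. We write $\El x$
for the small type of members of $x$. A homomorphism of $\Pz$-coalgebras into a
locally small set is the same as a decoration.

Let $(\Vinf,\op{desup})$ be the M-type of $\Pinf$, and $\op{corec}$ the unique
homomorphism from a system into it. We use the following published facts.
\begin{itemize}
\item[(F1)] The subtype $\Vz$ of $\Vinf$ is a locally small fixed point of $\Pz$.
  In particular it is a set~\cite[Sections~5.2 and~5.4]{GSV}.
\item[(F2)] Let $X$ be a $\Pz$-coalgebra for which $\op{corec}:X\to\Vinf$ is an
  embedding. Then there is a homomorphism of $\Pz$-coalgebras $X\to\Vz$ that is
  an embedding~\cite[Section~5.5]{GSV}.
\item[(F3)] Every locally small fixed point of $\Pz$ satisfies extensionality,
  empty set, pairing, union, $U$-restricted separation, replacement,
  exponentiation and infinity. See~\cite{GS} and~\cite[Section~3.3]{GSV}.
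\end{itemize}

\subsection{Freely adding unique decorations}

Let $\BB=(B\,a)_{a:A}$ be a family of types in $U$, and $\CC=(C_k)_{k:K}$ a family
of small $\BB$-systems.

\begin{definition}\label{def:Q}
Let $Q=Q(\BB,\CC)$ be the set-truncated higher inductive type with the following
constructors.
\begin{enumerate}
\item $\set(a,f):Q$, for $a:A$ and $f:B\,a\to Q$.
\item $\set(a,f)=\set(a',f')$, whenever $\forall b\,\exists b'.\,f\,b=f'b'$ and
  $\forall b'\,\exists b.\,f\,b=f'b'$.
\item $\op{dec}_kx:Q$, for $k:K$ and $x:C_k$.
\item $\op{dec}_kx=\set(\overline x,\lambda b.\op{dec}_kx_b)$.
\item $d\,x=\op{dec}_kx$, for every $d:C_k\to Q$ such that
  $\prod_y d\,y=\set(\overline y,\lambda b.\,d\,y_b)$.
\end{enumerate}
\end{definition}

The first two constructors are those of~\cite[Definition~10.5.1]{Book}. As there,
the premise of (2) contains truncations. They can be replaced by an auxiliary
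inductive family of propositions, which gives an infinitary quotient
inductive-inductive type~\cite{KK2}. If $A$ and $K$ are small, then so is $Q$.

\begin{proposition}\label{prop:Q}
There is a proposition-valued relation $\in$ on $Q$, with values in the same
universe as $Q$, such that
\begin{enumerate}
\item $z\in\set(a,f)$ if and only if $\exists b.\,f\,b=z$;
\item elements with the same members are equal;
\item each $C_k$ has exactly one decoration in $Q$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $F X$ be the set quotient of $P_\BB X$ by the relation of having the same
image in $X$. Postcomposition respects this relation, so $F$ is a functor. An
$F$-algebra structure on a set is an operation as in constructors (1) and (2).
Regard each $C_k$ as an $F$-coalgebra. Constructors (3)--(5) then say that the
algebra is $\CC$-corecursive. Thus $Q$ is initial among the $\CC$-corecursive
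algebras on sets. By Theorem~\ref{thm:lambek}, its structure map $F Q\to Q$ is an
equivalence.

Say that $z$ is a member of the class of $(a,f)$ in $F Q$ if it lies in the image
of $f$. This is well defined, and two classes with the same members are equal.
Transporting this relation to $Q$ gives the first two claims. They imply that
the decorations of a $\BB$-system in $Q$ are exactly its solutions, which gives
the third.
\end{proof}

\subsection{$\Vz$ has decorations of all small systems}

We shall embed a part of $Q$ into $\Vz$. Since $\Vinf$ is not a set, (F2) asks for
more than injectivity. The next lemma closes this gap.

\begin{lemma}\label{lem:emb}
Let $X$ be a $\Pz$-coalgebra on a set, and let $u:=\op{corec}:X\to\Vinf$. If
$u\,x=u\,y$ implies $x=y$, then $u$ is an embedding.
\end{lemma}
\begin{proof}
It suffices to show that every loop $p:u\,x=u\,x$ is trivial. Then each
$u\,x=u\,y$ is a proposition, logically equivalent to $x=y$.

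Let $\iota_x:\El x\hookrightarrow X$ be the inclusion, and let
$H_x:\op{desup}(u\,x)=(\El x,u\circ\iota_x)$ witness that $u$ is a homomorphism.
Consider the loop $\hat p:=H_x^{-1}\cdot\ap_{\op{desup}}p\cdot H_x$. It consists
of an equivalence $e$ of $\El x$ with itself, and paths
$u(\iota_xm)=u(\iota_x(e\,m))$. Since $u$ and $\iota_x$ are injective, $e$ is the
identity. Hence we obtain loops $p_m$ at $u(\iota_xm)$ such that
\begin{equation}\label{eq:loop}
\hat p=\ap_{(\El x,\,-)}\bigl(\op{funext}(\lambda m.\,p_m)\bigr).
\end{equation}

Make $L:=\sum_{x:X}(u\,x=u\,x)$ into a system, in which $(x,p)$ has the children
$(\iota_xm,p_m)$ for $m:\El x$. The map $k(x,p):=u\,x$, with the paths
$K(x,p):=H_x$, is a homomorphism $L\to\Vinf$. A loop at $(k,K)$ in
$\Hom(L,\Vinf)$ is a homotopy $\theta$ from $k$ to $k$ together with paths
\[\ap_{\op{desup}}(\theta\,l)\cdot K\,l
 =K\,l\cdot\ap_{(\overline l,\,-)}\bigl(\op{funext}(\lambda m.\,\theta\,l_m)\bigr)
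 \qquad(l:L).\]
By~\eqref{eq:loop}, the homotopy $\theta(x,p):=p$ gives such a loop. But
$\Hom(L,\Vinf)$ is contractible. So $\theta$ is trivial, and $p=\refl$ for all
$(x,p)$.
\end{proof}

\begin{proposition}\label{prop:key}
Every small system $C$ has a decoration $\delta$ in $\Vz$ with the following
property.
\begin{itemize}
\item[$(*)$] If $x:C$, and $d$ is a decoration of $\Walk x$ in $\Vz$ such that
  $d\,\nil$ lies in the image of $\delta$, then $d\,\nil=\delta\,x$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $\BB$ be the family of branching types of $C$, indexed by the nodes of $C$.
Then $C$ and all $\Walk x$ are $\BB$-systems. Let
$Q:=Q(\BB,(\Walk x)_{x:C})$, which is small. By Proposition~\ref{prop:Q} and
Lemma~\ref{lem:walk}, $C$ has a decoration $\gamma$ in $Q$. The unique decoration
of $\Walk x$ in $Q$ is therefore $\gamma\circ\op{end}_x$.

Let $X\subseteq Q$ be the image of $\gamma$. The members of $\gamma\,x$ are the
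elements $\gamma\,x_b$, so $X$ is transitive. It is thus a $\Pz$-coalgebra on a
small set. We claim that $u:=\op{corec}:X\to\Vinf$ is injective.

Since equality in $X$ is a proposition, it suffices to show $q=\gamma\,x$
whenever $q:X$, $x:C$ and $p:u(\gamma\,x)=u\,q$. Applying $\op{desup}$ to $p$
gives a bijection $e$ from the members of $\gamma\,x$ to the members of $q$,
together with paths $u\,m=u(e\,m)$. For each position $b$ of $x$, put
$q_b:=e(\gamma\,x_b)$, and let $p_b:u(\gamma\,x_b)=u\,q_b$ be the corresponding
path. Define $d_{x,q,p}:\Walk x\to X$, for all $x,q,p$ at once, by
\[d_{x,q,p}\,\nil:=q,\qquad d_{x,q,p}(b\cons w):=d_{x_b,q_b,p_b}\,w.\]
This map satisfies the decoration condition at $\nil$, because $e$ is a bijection
and so the members of $q$ are exactly the $q_b$. The condition at $b\cons w$ is
the condition for $d_{x_b,q_b,p_b}$ at $w$. By induction on walks, $d_{x,q,p}$ is
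a decoration. It must equal $\gamma\circ\op{end}_x$, and evaluating at $\nil$
gives $q=\gamma\,x$. This proves the claim.

By Lemma~\ref{lem:emb} and (F2), there is a homomorphism $j:X\to\Vz$ that is an
embedding. It identifies $X$ with a transitive part of $\Vz$, and it preserves
and reflects membership. So $\delta:=j\circ\gamma$ is a decoration, with the same
image as $j$.

Let $d$ be as in $(*)$. By transitivity and induction on walks, all values of $d$
lie in the image of $j$. So $d=j\circ d'$ for a decoration $d'$ of $\Walk x$ in
$X$, which is also a decoration in $Q$. Hence $d'\,\nil=\gamma\,x$ and
$d\,\nil=\delta\,x$.
\end{proof}

In~\cite[Section~4]{GSV}, a \emph{graph} in $V$ is an element $g:V$ whose members
are ordered pairs. A \emph{$0$-decoration} of $g$ is a map $d:V\to V$ such that
$z\in d\,x$ if and only if $\exists y.\,\langle x,y\rangle\in g\wedge d\,y=z$. The
axiom $0$-AFA$_1$ says that every graph has a $0$-decoration.

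\begin{theorem}\label{thm:afa1}
The coiterative sets $\Vz$ satisfy $0$-AFA$_1$.
\end{theorem}
\begin{proof}
Let $g$ be a graph. Since $\El g$ is small and $\Vz$ is locally small, the type
$N\,x:=\sum_y\langle x,y\rangle\in g$ is small for every $x$. So is the subtype
$C$ of $\Vz$ formed by the second components of the members of $g$. Make $C$ into
a system with children given by $N$, and let $\delta$ be a decoration from
Proposition~\ref{prop:key}.

For $x:\Vz$, let $d\,x$ be the element whose members are the $\delta\,y$ with
$\langle x,y\rangle\in g$. It exists by (F1). By extensionality, $d$ agrees with
$\delta$ on $C$. Hence $d$ is a $0$-decoration of $g$.
\end{proof}

\subsection{Fixed points with unique decorations}

Decorations in $\Vz$ are not unique, even for finite
systems~\cite[Section~5.3]{GSV}. Property $(*)$ lets us discard the unwanted ones
and still keep a fixed point.

\begin{theorem}\label{thm:bounded}
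Let $\BB$ be a family of types in $U$ with a small index type. There is a locally
small fixed point $\VB$ of $\Pz$ in which every $\BB$-system, of any size, has
exactly one decoration. In particular $\VB$ satisfies all the axioms in (F3).
\end{theorem}
\begin{proof}
The M-type $M$ of $P_\BB$ is a small system. Let $\delta:M\to\Vz$ be given by
Proposition~\ref{prop:key}. Call $v:\Vz$ \emph{canonical} if $v=\delta\,m$
whenever $m:M$ and $v=d\,\nil$ for a decoration $d$ of $\Walk m$ in $\Vz$. Let
$\VB$ be the subtype of those $v$ such that the last element of every finite
chain $v\ni v_1\ni\dots\ni v_n$, with $n\ge0$, is canonical. So $v$ lies in $\VB$
exactly when $v$ is canonical and all its members lie in $\VB$. As a subtype of
$\Vz$, the type $\VB$ is locally small.

Suppose that all members of $v$ lie in $\VB$. We show that $v$ is canonical. Let
$d$ decorate $\Walk m$, with $d\,\nil=v$. The members of $v$ are the elements
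$d(b\cons\nil)$. Each of them is canonical, and is the value at $\nil$ of a
decoration of $\Walk m_b$. So $d(b\cons\nil)=\delta\,m_b$. Thus $v$ and
$\delta\,m$ have the same members, and are equal.

It follows that $v$ lies in $\VB$ if and only if all its members do. The
equivalence $\Vz\simeq\Pz\Vz$ therefore restricts to an equivalence
$\VB\simeq\Pz\VB$.

The image of $\delta$ is transitive, and its elements are canonical by $(*)$. So
$\delta$ takes its values in $\VB$. Let $C$ be a $\BB$-system, and $h:C\to M$ its
homomorphism to the M-type. Then $\delta\circ h$ is a decoration of $C$ in $\VB$.

Let $d$ be any decoration of $C$ in $\VB$. Since $\VB$ is transitive, $d$ is also
a decoration in $\Vz$. For $x:C$, the map $d\circ\op{end}_x$ decorates $\Walk x$
and has the value $d\,x$ at $\nil$. By Lemma~\ref{lem:walkiso}, it gives a
decoration of $\Walk(h\,x)$ with the same value at $\nil$. As $d\,x$ is canonical,
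$d\,x=\delta(h\,x)$.
\end{proof}

\begin{corollary}
For every universe $U_0:U$ there is a locally small fixed point of $\Pz$ in which
every system with branching types in $U_0$ has a unique decoration.
\end{corollary}

\subsection{The terminal $\Pz$-coalgebra}

Finally, let $\BB$ be the family of all types in $U$, and $\CC$ the family of all
small systems. We write $\VV:\Type$ for the resulting type $Q(\BB,\CC)$. As
in~\cite{GSV}, we regard $\Pz$ as an endofunctor on locally small types.

\begin{theorem}\label{thm:V}
Every system has exactly one decoration in $\VV$. Moreover, the following are
equivalent:
\begin{enumerate}
\item $\VV$ is locally small;
\item $\Pz$ has a terminal coalgebra;
\item $\Pz$ has a locally small fixed point in which every small system has
  exactly one decoration.
\end{enumerate}
When they hold, the types in (2) and (3) are isomorphic to $\VV$.
\end{theorem}
\begin{proof}
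The first claim follows from Proposition~\ref{prop:Q} and Lemma~\ref{lem:walk},
since every $\Walk x$ is a small system.

$(1)\Rightarrow(2)$. The members of $\set(A,f)$ form the image of $f$, which is
now small. Every element of $\VV$ is merely of this form, and smallness is a
proposition. So $\VV$ is a $\Pz$-coalgebra. Homomorphisms into it are
decorations, and hence it is terminal.

$(2)\Rightarrow(3)$. A terminal coalgebra is a fixed point by Lambek's lemma. In
a small system, replace each family of children by its image. This gives a
$\Pz$-coalgebra with the same decorations, so there is exactly one.

$(3)\Rightarrow(1)$. Let $V$ be such a fixed point. Interpret $\set(A,f)$ as the
element of $V$ whose members form the image of $f$. Then $V$ has all the
structure of Definition~\ref{def:Q}, so there is a map $h:\VV\to V$ that commutes
with $\set$. Since $V$ is a system, it also has a decoration $d:V\to\VV$. The
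members of $d(\set(A,f))$ are the elements $d(f\,a)$, so $d$ commutes with $\set$
too. By initiality, $d\circ h=\id$.

Both $h\circ d$ and the identity are decorations of $V$ in itself. By
Lemma~\ref{lem:walk} they are equal. So $h$ is an isomorphism, and $\VV$ is
locally small.
\end{proof}

\note{Remark} Since $\VV$ is a set, propositional resizing makes it locally small
at once. With the higher inductive type in hand, this recovers the terminal
coalgebra of~\cite[Section~6.5]{GSV}.

\section{Conclusion and future work}

We have shown that higher induction gives $U$-terminal coalgebras for strictly
positive functors at all type levels, with no appeal to resizing or choice. For
sets, it gives a predicative proof of AFA$_1$ in the coiterative hierarchy, and
fixed points of the powerset functor that satisfy AFA for any prescribed small
family of branching types.

Theorem~\ref{thm:V} isolates what the method does not supply for full AFA: the
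equality of $\VV$ is generated by a large family of constructors, and we have no
proof that it is small. A second limitation concerns the higher powerset
functors $\mathrm P^n$ of~\cite{GSV}. We have not presented them as strictly
positive functors, so Theorem~\ref{thm:main} does not apply to them as it stands.
Such a presentation might extend Theorems~\ref{thm:afa1} and~\ref{thm:bounded} to
the higher anti-foundation axioms.

\end{document}
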